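\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SAut}{\Sigma\!\operatorname{Aut}_{\partial}(\T)}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
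\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Strong Automorphisms of Transseries]{A Direct Construction of the Strong Automorphisms of the Differential Field of Transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Aschenbrenner, van den Dries, and van der Hoeven classified the strongly additive automorphisms of the differential field $\T$ of transseries. We give a short proof of their theorem that starts from the definition of~$\T$ and does not use composition of transseries. We also give short proofs that the group of these automorphisms has no torsion and trivial center.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
{\it Transseries}\/ are the formal expressions obtained from the real numbers and a positive infinite variable $x$ by field operations, exponentials, logarithms, and certain infinite sums. An example is
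$$\ex^{x^2+x\log x}\ -\ 5x^{\sqrt2}\ +\ \log\log x\ +\ \frac1x+\frac1{x^2}+\cdots\ +\ \ex^{-x}+\ex^{-2x}+\cdots.$$
They make up an ordered field $\T$ with an exponential map $f\mapsto \ex^f$ and a derivation $f\mapsto f'$; see \cite{DMM} or \cite[Appendix~A]{ADH}. By an endomorphism or automorphism of~$\T$, without further qualification, we mean one of the {\it differential}\/ field $\T$. A map $\T\to\T$ is {\it strongly additive}\/ if it preserves summable families and their sums. Let $D$ be the set of additive maps $\T\to\R$ that are zero on the convex hull of $\R$ in $\T$. The following are the two main results of Aschenbrenner, van den Dries, and van der Hoeven in~\cite{ADHaut}.

\begin{theoremA}
For each $(\alpha,c)\in D\times\R$ there is exactly one strongly additive automorphism $\sigma=\sigma_{\alpha,c}$ of $\T$ with
$$\sigma(x)\ =\ x+c,\qquad \sigma(\ex^f)\ =\ \ex^{\alpha(f)+\sigma(f)}\quad\text{for all $f\in\T$.}$$
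Every strongly additive automorphism of $\T$ equals $\sigma_{\alpha,c}$ for exactly one such pair.
\end{theoremA}

\noindent
The strongly additive automorphisms of $\T$ form a group, denoted by $\SAut$.

\begin{theoremB}
The identity is the only element of $\SAut$ of finite order, and the only element of its center.
\end{theoremB}

\noindent
In \cite{ADHaut}, the map $\sigma_{\alpha,c}$ is assembled at each logarithmic depth from two field automorphisms. One is built recursively and permutes the monomials up to real factors; the other is a substitution. The existence and bijectivity of the latter come from the theory of composition and compositional inversion in \cite[Section~6]{DMM}, together with an analysis of perturbed iterated logarithms and their inverses. The center is then determined by showing that the operator $f(x)\mapsto f(x+1)-f(x)$ on $\T$ is surjective. This step uses integration, Taylor expansions, a monotonicity theorem of Edgar, and a decomposition of $\T$ into four translation invariant subspaces.

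Here we prove both theorems without any of these tools. Our inputs are Neumann's Lemma and the basic properties of $\T$ listed as (T1)--(T3) in Section~\ref{sec:trans}. There are three points to the argument. First, the formula in Theorem~A can serve as a recursive definition of $\sigma$. The sums in this recursion exist because, modulo the monomials produced at the preceding stage, all supports are controlled by one well-based set. Second, surjectivity need not be tracked during the construction: linear algebra provides $\beta\in D$ with $\beta\circ\sigma_{\alpha,c}=-\alpha$, and then $\sigma_{\beta,-c}$ inverts $\sigma_{\alpha,c}$, by uniqueness. Third, if $\sigma$ is central, then $\sigma(u)-u$ is bounded by a transseries of lower exponential height than $u$, and applying this to a product forces $\sigma=\id_\T$.

The construction works just as well with any $g>\R$ in place of $x+c$; see Proposition~\ref{prop:subst}. For $\alpha=0$ it thus reproves the existence of the composition $f\mapsto f\circ g$ and the Chain Rule. These are due to van den Dries, Macintyre, and Marker~\cite{DMM}; for larger fields of series, see Schmeling~\cite{Sch} and Berarducci and Mantova~\cite{BM}. We claim no novelty for that case, nor for the general plan of an induction on exponential height. Our summability lemma combines two known devices: splitting a support into cosets of a convex subgroup, as in Edgar's treatment of the derivation \cite[Section~2]{Edgar}, and bounding an operator by a well-based set, as in \cite[Section~2]{DHK}; compare also the relative near-supports in~\cite{Bag}. From \cite{ADHaut} we keep the recursion for the images of the iterated logarithms, the use of uniqueness to pass between logarithmic depths, and the short computation that recovers $(\alpha,c)$ from $\sigma$ (Lemma~\ref{lem:alpha}). All of this is proved below. The results of \cite{ADHaut} on difference equations and on definably closed subfields are not treated here.

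\subsection*{Organization}
Section~\ref{sec:wb} has the summability lemma, and Section~\ref{sec:trans} the facts about $\T$ that we use. The construction is carried out in Section~\ref{sec:subst}. Theorems~A and~B are proved in Sections~\ref{sec:A} and~\ref{sec:B}.

\subsection*{Notations and terminology}
The letters $i$, $k$, $m$, $n$, $p$, $q$ denote elements of $\N=\{0,1,2,\dots\}$. Orderings are total. For an ordered field $K$ we write $K^>$ for the multiplicative group of its positive elements.

\section{Well-Based Series}\label{sec:wb}

\noindent
In this section $\fM$ and $\fN$ are multiplicative abelian groups, ordered by $\preceq$. A subset of $\fM$ is {\it well-based}\/ if it contains no strictly increasing infinite sequence. Every infinite sequence in such a set has a weakly decreasing infinite subsequence. The series $f=\sum_{\fm}f_\fm\fm$ with real coefficients and well-based support $\supp f=\{\fm\in\fM:f_\fm\ne0\}$ form the ordered field $\R[[\fM]]$. For $f\neq0$ we set $\fd(f):=\max\supp f$; the sign of $f$ is that of $f_{\fd(f)}$. We write $f\preceq g$ if $|f|\le r|g|$ for some $r\in\R^>$. For nonzero $f$, $g$ this means $\fd(f)\preceq\fd(g)$. The relations $\prec$ and $\asymp$ are derived from $\preceq$ as usual; all three are preserved by $\R$-linear embeddings of ordered fields. We have $f=f_\succ+f_1+f_\prec$, where $f_\succ$ and $f_\prec$ collect the terms with $\fm\succ1$ and $\fm\prec1$, respectively. For $S\subseteq\R[[\fM]]$ we put $S_\succ:=\{f\in S:f=f_\succ\}$ and $S_{\preceq}:=\{f\in S: f\preceq 1\}$.

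\subsection*{Summable families}
A family $(f_\lambda)$ in $\R[[\fM]]$ is {\it summable}\/ if $\bigcup_\lambda\supp f_\lambda$ is well-based and each monomial lies in $\supp f_\lambda$ for only finitely many $\lambda$. Its sum is then taken coefficientwise. Since each $\supp f_\lambda$ is well-based, the family fails to be summable iff
\begin{equation}\label{eq:bad}
\text{there are distinct $\lambda_0,\lambda_1,\dots$ and $\fn_i\in\supp f_{\lambda_i}$ with $\fn_0\preceq\fn_1\preceq\cdots$.}
\end{equation}
Summable families can be regrouped, and two such families can be multiplied termwise. We use Neumann's Lemma \cite{Neumann} in this form: {\it a well-based set of monomials $\prec1$ generates a well-based monoid, and $(\varepsilon^i)_{i\in\N}$ is summable for $\varepsilon\prec1$.}

A map $\Phi$ is {\it strongly additive}\/ if for each summable family $(f_\lambda)$ in its domain, $\big(\Phi(f_\lambda)\big)$ is summable with sum $\Phi\big(\sum_\lambda f_\lambda\big)$. If it is also $\R$-linear, it is {\it strongly linear}. A map $\phi\colon\fM\to\R[[\fN]]$ is {\it well-based}\/ if $\big(\phi(\fm)\big)_{\fm\in\fW}$ is summable for each well-based $\fW\subseteq\fM$. Thus a strongly linear map $\R[[\fM]]\to\R[[\fN]]$ is well-based on $\fM$.

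\subsection*{Extending from a convex subgroup}
Let $\phi\colon\fM\to\R[[\fN]]^>$ be a group morphism such that $\phi(\fm)\succ1$ whenever $\fm\succ1$. Then
$$\fm\ \mapsto\ \hat\fm:=\fd\big(\phi(\fm)\big)\ \colon\ \fM\to\fN$$
is a strictly increasing group morphism. Let $\fG$ be a convex subgroup of $\fM$, with image $\hat\fG$ in $\fN$.

\begin{lemma}\label{lem:key}
Suppose $\phi|_{\fG}$ is well-based, and $\fS\subseteq\fN$ is a well-based set such that
$$\supp\phi(\fm)\ \subseteq\ \hat\fm\,\hat\fG\,\fS\qquad\text{for all $\fm\in\fM$.}$$
Then $\phi$ extends to a strongly linear ordered field embedding $\R[[\fM]]\to\R[[\fN]]$.
\end{lemma}

\begin{proof}
We first show that $\phi$ is well-based. If not, then \eqref{eq:bad} gives distinct $\fm_0,\fm_1,\dots$ in a well-based subset of $\fM$ and $\fn_i\in\supp\phi(\fm_i)$ with $\fn_0\preceq\fn_1\preceq\cdots$. Write
$$\fn_i\ =\ \hat{\fm_i\fg_i}\,\fs_i\qquad(\fg_i\in\fG,\ \fs_i\in\fS).$$
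The $\phi(\fm_i)$ with $\fm_i$ in a given coset $\fm\fG$ form a summable family, because $\phi(\fm_i)=\phi(\fm)\phi(\fm_i/\fm)$ and $\phi|_\fG$ is well-based. By \eqref{eq:bad}, each coset therefore contains only finitely many $\fm_i$. After passing to a subsequence, the $\fm_i$ lie in distinct cosets, $\fm_0\succ\fm_1$, and $\fs_0\succeq\fs_1$. As $\fG$ is convex, we get $\fm_0\fg_0\succ\fm_1\fg_1$, and so $\fn_0\succ\fn_1$, a contradiction.

The rest is standard; cf.~\cite[Proposition~3.5]{vdH}. Set $\Phi(f):=\sum_\fm f_\fm\phi(\fm)$. If $(f_\lambda)$ is summable, then so is $\big(f_{\lambda,\fm}\phi(\fm)\big)_{\lambda,\fm}$, and summing this family in both orders shows that $\Phi$ is strongly linear. Termwise multiplication gives $\Phi(fg)=\Phi(f)\Phi(g)$. Finally, if $f>0$ and $\fm=\fd(f)$, then $\Phi(f)$ has the same leading term as $f_\fm\phi(\fm)$, so $\Phi(f)>0$.
\end{proof}

\section{Transseries}\label{sec:trans}

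\noindent
The field $\T$ is an ordered subfield of $\R[[G]]$, where $G$ is the ordered group of transmonomials. It contains $\R$ and $G$, and $x\in G$, $x\succ1$. The convex hull of $\R$ in $\T$ is $\T_\preceq$. We need the following facts from the construction of $\T$ and its derivation in \cite{DMM} and \cite[Appendix~A]{ADH}. The indexing is that of \cite{ADHaut}.

\begin{enumerate}
\item[(T1)] The exponential map is an isomorphism of the ordered additive group of $\T$ onto $\T^>$, with inverse $\log$. We have $\exp(\T_\succ)=G$, $\ex^f\succ f$ for $f>\R$, and
$$\ex^{r+\varepsilon}\ =\ \ex^r\sum_i\varepsilon^i/i!\qquad(r\in\R,\ \varepsilon\prec1),$$
where $\ex^r$ has its usual real value.
\item[(T2)] The iterated logarithms $\ell_0:=x$, $\ell_{n+1}:=\log\ell_n$ lie in $G$, and $\T$ is the union of its subfields $E_{m,n}=\R[[G_{m,n}]]$. Here $G_{-1,n}=\{1\}$, $E_{-1,n}=\R$, and
$$G_{m,n}\ =\ \exp\!\big(\R\ell_{n+1}\oplus(E_{m-1,n})_\succ\big)\qquad\text{(internal direct sum).}$$
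The subgroup $G_{m-1,n}$ of $G_{m,n}$ is proper and convex, and $G_{m,n}\subseteq G_{m+1,n+1}$.
\end{enumerate}

\noindent
In particular, the union in (T2) is directed, $\exp(E_{m,n})\subseteq E_{m+1,n}$, and $G_{0,n}=\ell_n^\R$, where $\ell_n^r:=\ex^{r\ell_{n+1}}$. A family is {\it summable in $\T$}\/ if it lies in some $E_{m,n}$ and is summable there; it is then summable in every $E_{m,n}$ that contains it. Strong additivity and strong linearity for maps to or from $\T$ refer to this notion.

\begin{enumerate}
\item[(T3)] The derivation of $\T$ is strongly linear with constant field $\R$. It satisfies $x'=1$ and $(\ex^f)'=f'\ex^f$ for all $f\in\T$.
\end{enumerate}

\subsection*{An induction principle}
A {\it strong subalgebra}\/ of $\T$ is an $\R$-subalgebra that contains the sum of each summable family of its elements. The next lemma is a familiar consequence of (T2); see \cite[Section~3]{Edgar} for variants.

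\begin{lemma}\label{lem:ind}
Let $S$ be a strong subalgebra of $\T$.
\begin{enumerate}
\item[\rm(i)] If $\ell_n^\R\subseteq S$ and $\ex^a\in S$ for all $a\in S\cap E_{m-1,n}$, then $E_{m,n}\subseteq S$.
\item[\rm(ii)] If $x\in S$, and $f\in S\Leftrightarrow \ex^f\in S$ for all $f\in\T$, then $S=\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $E_{-1,n}\subseteq S$. If $k\le m$ and $E_{k-1,n}\subseteq S$, then $G_{k,n}\subseteq S$ by~(T2), so $E_{k,n}\subseteq S$. In (ii), $S$ contains all $\ell_{n+1}$, hence all $\ell_n^r$, so (i) applies for all $m$, $n$.
\end{proof}

\section{Twisted Substitution}\label{sec:subst}

\noindent
{\it In this section we fix $\alpha\in D$.} We first work on the subfield $F_n:=\bigcup_mE_{m,n}$ of $\T$, which is closed under exponentiation. Note that $F_n\subseteq F_{n+1}$ and $\T=\bigcup_n F_n$.

\begin{lemma}\label{lem:depth}
Let $z\in\T$, $z>\R$. Then there is an ordered field embedding $\sigma\colon F_n\to\T$, strongly linear on each $E_{m,n}$, such that
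$$\sigma(\ell_n^r)\ =\ \ex^{\alpha(r\ell_{n+1})+rz}\quad(r\in\R),\qquad\sigma(\ex^f)\ =\ \ex^{\alpha(f)+\sigma(f)}\quad(f\in F_n).$$
\end{lemma}

\begin{proof}
Abbreviate $\ell_{n+1}$, $G_{m,n}$, $E_{m,n}$ by $y$, $G_m$, $E_m$, and take $p$, $q$ with $z\in E_{p,q}$. Let $\fS$ be the monoid generated by $\supp z_\prec$; it is well-based by Neumann's Lemma. Starting with the inclusion $\sigma_{-1}\colon\R\to E_{p,q}$, we construct strongly linear ordered field embeddings $\sigma_m\colon E_m\to E_{p+m+1,q}$, each extending the previous one, such that
\begin{align}
\sigma_m(\ex^{ry+a})\ &=\ \ex^{\alpha(ry+a)+rz+\sigma_{m-1}(a)} &&\text{for $r\in\R$, $a\in(E_{m-1})_\succ$,}\label{eq:rec}\\
\supp\sigma_m(f)\ &\subseteq\ H_m\fS &&\text{for $f\in E_m$,}\label{eq:supp}
\end{align}
where $H_m$ is the group $\fd\big(\sigma_m(G_m)\big)$. The map $\sigma_{-1}$ satisfies \eqref{eq:supp} with $H_{-1}=\{1\}$.

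Suppose the maps up to $\sigma_{m-1}$ have been constructed. The right-hand side of~\eqref{eq:rec} defines a group morphism $\phi\colon G_m\to E_{p+m+1,q}^>$. It agrees with $\sigma_{m-1}$ on~$G_{m-1}$: this is trivial for $m=0$, and for $m\ge1$ it holds by \eqref{eq:rec} for $m-1$, since $\sigma_{m-1}$ extends $\sigma_{m-2}$. Hence $\phi$ is well-based on the convex subgroup $G_{m-1}$ of $G_m$. To check the other hypotheses of Lemma~\ref{lem:key}, let $\fm=\ex^{ry+a}$ with $r$, $a$ as in \eqref{eq:rec}, and put $b:=rz+\sigma_{m-1}(a)$. Then
$$\phi(\fm)\ \in\ \R^>\cdot\hat\fm\cdot\ex^{b_\prec},\qquad \hat\fm\ :=\ \fd\big(\phi(\fm)\big)\ =\ \ex^{b_\succ}.$$

Assume $\fm\succ1$, that is, $ry+a>0$. We claim that $b>\R$, so that $\phi(\fm)\succ1$. If $a=0$, then $r>0$ and $b=rz>\R$. Let $a\ne0$. Then $m\ge1$ and $a\succ1$, and as $G_0=\ex^{\R y}$ is convex in $G_{m-1}$, we have $a\succeq\ex^{sy}$ for some $s\in\R^>$. Therefore
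$$a\ \succeq\ \ex^{sy}\ \succ\ y,\qquad\sigma_{m-1}(a)\ \succeq\ \sigma_0(\ex^{sy})\ \asymp\ \ex^{sz}\ \succ\ z.$$
The first chain gives $a>0$, so $\sigma_{m-1}(a)>0$, and then the second gives $b>\R$.

Next, for arbitrary $\fm$, the inclusion \eqref{eq:supp} for $m-1$ yields
$$\supp b_\prec\ \subseteq\ \supp z_\prec\cup\supp\sigma_{m-1}(a)\ \subseteq\ H_{m-1}\fS.$$
Since $H_{m-1}\fS$ is a monoid, it also contains the support of $\ex^{b_\prec}=\sum_i(b_\prec)^i/i!$. Thus
$$\supp\phi(\fm)\ \subseteq\ \hat\fm\,H_{m-1}\fS.$$
Now Lemma~\ref{lem:key} with $\fG=G_{m-1}$ extends $\phi$ to the desired $\sigma_m$, and \eqref{eq:supp} follows from the last display because $\hat\fm H_{m-1}\subseteq H_m$.

Let $\sigma$ be the union of the $\sigma_m$. The formula for $\sigma(\ell_n^r)$ is a case of \eqref{eq:rec}, as is the formula for $\sigma(\ex^f)$ when $f=f_\succ$. For $f\preceq1$ we have $\alpha(f)=0$, and $\sigma(\ex^f)=\ex^{\sigma(f)}$ by~(T1) and strong linearity. The general case follows by multiplication.
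\end{proof}

\begin{prop}\label{prop:subst}
Let $g\in\T$, $g>\R$. There is a unique strongly linear field embedding $\sigma\colon\T\to\T$ with $\sigma(x)=g$ and $\sigma(\ex^f)=\ex^{\alpha(f)+\sigma(f)}$ for all $f\in\T$. It satisfies
$$\sigma(f)'\ =\ g'\,\sigma(f')\qquad\text{for all $f\in\T$.}$$
\end{prop}

\begin{proof}
Define $z_n>\R$ by $z_0:=g$ and $z_{n+1}:=\log z_n-\alpha(\ell_{n+1})$. Let $\tau_n\colon F_n\to\T$ be given by Lemma~\ref{lem:depth} for $z=z_{n+1}$. Then $\tau_n(\ell_n)=z_n$ for all $n$, and so for $r\in\R$,
$$\tau_{n+1}(\ell_n^r)\ =\ \tau_{n+1}(\ex^{r\ell_{n+1}})\ =\ \ex^{\alpha(r\ell_{n+1})+rz_{n+1}}\ =\ \tau_n(\ell_n^r).$$
Applying Lemma~\ref{lem:ind}(i) to $\{f\in E_{m,n}:\tau_{n+1}(f)=\tau_n(f)\}$ for each $m$, we see that $\tau_{n+1}$ extends $\tau_n$. The union of the $\tau_n$ is an embedding $\sigma$ as required. For uniqueness, apply Lemma~\ref{lem:ind}(ii) to the set on which two such embeddings agree.

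By the Leibniz rule and strong linearity, $S:=\{f\in\T:\sigma(f)'=g'\sigma(f')\}$ is a strong subalgebra of $\T$. It contains $x$, and since $\alpha(f)$ is a constant,
$$\sigma(\ex^f)'-g'\sigma\big((\ex^f)'\big)\ =\ \sigma(\ex^f)\cdot\big(\sigma(f)'-g'\sigma(f')\big)\qquad (f\in\T).$$
Thus $f\in S\Leftrightarrow\ex^f\in S$, and $S=\T$ by Lemma~\ref{lem:ind}(ii).
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\noindent
Let $\sigma$ be an endomorphism of $\T$. It maps the constant field $\R$ into itself, so it is the identity on $\R$. It preserves the ordering, since positive elements of $\T$ are squares by~(T1). We can therefore set
$$c_\sigma\ :=\ \sigma(x)-x,\qquad\alpha_\sigma(f)\ :=\ \log\sigma(\ex^f)-\sigma(f)\quad(f\in\T),$$
so that $\sigma(\ex^f)=\ex^{\alpha_\sigma(f)+\sigma(f)}$. The following observations are from \cite{ADHaut}.

\begin{lemma}\label{lem:alpha}
We have $c_\sigma\in\R$, and $\alpha_\sigma$ is an additive map $\T\to\R$. If $\sigma$ is strongly additive, then $\alpha_\sigma\in D$. If $\tau$ is also an endomorphism of $\T$, then
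\begin{equation}\label{eq:cocycle}
c_{\tau\sigma}\ =\ c_\sigma+c_\tau,\qquad\alpha_{\tau\sigma}\ =\ \alpha_\sigma+\alpha_\tau\circ\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\alpha_\sigma$ is additive. We have $c_\sigma'=\sigma(1)-1=0$ and
$$\alpha_\sigma(f)'\ =\ \sigma(f'\ex^f)/\sigma(\ex^f)-\sigma(f')\ =\ 0,$$
so $c_\sigma$ and $\alpha_\sigma(f)$ are real. If $\sigma$ is strongly additive and $f\preceq1$, then $\sigma(\ex^f)=\ex^{\sigma(f)}$ by~(T1), so $\alpha_\sigma(f)=0$. For \eqref{eq:cocycle}, apply $\tau$ to the equalities $\sigma(x)=x+c_\sigma$ and $\sigma(\ex^f)=\ex^{\alpha_\sigma(f)}\ex^{\sigma(f)}$.
\end{proof}

\noindent
By this lemma and Proposition~\ref{prop:subst} for $g=x+c$, the map $\sigma\mapsto(\alpha_\sigma,c_\sigma)$ is a bijection from the set of strongly additive {\it endomorphisms}\/ of $\T$ onto $D\times\R$. Denote its inverse by $(\alpha,c)\mapsto\sigma_{\alpha,c}$; thus $\sigma_{0,0}=\id_\T$. The next lemma completes the proof of Theorem~A, and also shows that $\SAut$ is a group.

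\begin{lemma}\label{lem:inverse}
Each $\sigma=\sigma_{\alpha,c}$ is bijective, with strongly additive inverse.
\end{lemma}

\begin{proof}
If $\sigma(f)\preceq1$, then $f\preceq1$, so $\alpha(f)=0$. Hence
$$\sigma(f)+h\ \mapsto\ -\alpha(f)\qquad(f\in\T,\ h\in\T_\preceq)$$
is a well-defined $\Q$-linear map $\sigma(\T)+\T_\preceq\to\R$. Extend it to a $\Q$-linear map $\beta\colon\T\to\R$. Then $\beta\in D$ and $\alpha+\beta\circ\sigma=0$. For $\tau:=\sigma_{\beta,-c}$ we obtain $\tau\sigma=\sigma_{0,0}=\id_\T$ from \eqref{eq:cocycle}. So the field embedding $\tau$ is surjective, hence bijective, and $\sigma=\tau^{-1}$.
\end{proof}

\begin{remark}
By \eqref{eq:cocycle}, the map $\sigma\mapsto c_\sigma\colon\SAut\to\R$ is a group morphism, split by $c\mapsto\sigma_{0,c}$. This is the semidirect product decomposition of $\SAut$ in \cite{ADHaut}.
\end{remark}

\section{Proof of Theorem B}\label{sec:B}

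\noindent
Torsion is excluded by the ordering. If an automorphism $\sigma$ of $\T$ moves $f$, then the sequence $f,\sigma(f),\sigma^2(f),\dots$ is strictly monotone, so $\sigma$ has infinite order. The assertion about the center is contained in the following proposition, where $\sigma$ need not be strongly additive.

\begin{prop}\label{prop:center}
Let $\sigma$ be an endomorphism of $\T$ that commutes with $\sigma_{\beta,0}$ for all $\beta\in D$. Then $\sigma=\id_\T$.
\end{prop}

\begin{proof}
Let $f\in\T$, and take $m$, $n$ with $x,f,\sigma(f)\in E_{m,n}$. The convex hull $V$ of~$E_{m,n}$ in $\T$ is an $\R$-subalgebra of $\T$. It contains $\T_\preceq$, and it contains all $\ell_k$, as $0<\ell_k\le x$. We claim that
\begin{equation}\label{eq:displace}
\sigma(u)-u\ \in\ V\qquad\text{for all $u\in E_{m+1,n}$.}
\end{equation}
Let $\beta\colon\T\to\R$ be any $\Q$-linear map that vanishes on $V$. Then $\beta\in D$, and $\tau:=\sigma_{\beta,0}$ satisfies $\tau(x)=x$ and $\tau(\ex^a)=\ex^{\tau(a)}$ for $a\in V$. So for $a\in V$, $\tau$ fixes $a$ iff it fixes~$\ex^a$. Hence $\tau$ fixes all $\ell_k$ and all $\ell_n^r$ ($r\in\R$), and thus by Lemma~\ref{lem:ind}(i) it fixes every $u\in E_{m+1,n}$. For such $u$, the equality $\tau\sigma=\sigma\tau$ and \eqref{eq:cocycle} give
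$$\alpha_\sigma(u)+\beta\big(\sigma(u)\big)\ =\ \beta(u)+\alpha_\sigma\big(\tau(u)\big)\ =\ \beta(u)+\alpha_\sigma(u),$$
so $\beta\big(\sigma(u)-u\big)=0$. Since $V$ is the intersection of the kernels of these maps $\beta$, this proves \eqref{eq:displace}.

By (T2) there is $h\in G_{m+1,n}$ with $h\succ G_{m,n}$, so $h\notin V$. Using \eqref{eq:displace} for $u=fh$ and $u=h$ we get
$$\big(\sigma(f)-f\big)h\ =\ \big(\sigma(fh)-fh\big)-\sigma(f)\big(\sigma(h)-h\big)\ \in\ V.$$
If $\sigma(f)-f$ were nonzero, then its inverse would lie in $E_{m,n}\subseteq V$, giving $h\in V$. Therefore $\sigma(f)=f$.
\end{proof}

\end{document}
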